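\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\pp}{\textnormal{pp}}
\newcommand{\Zg}{\textnormal{Zg}}
\newcommand{\PE}{\textnormal{PE}}
\newcommand{\Spec}{\textnormal{Spec}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\st}{\ \vert\ }
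\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The Classification of Pure-Injective Modules over Pr\"ufer Domains and the Ranks of their Ziegler Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all pure-injective modules, including the superdecomposable ones, over every Pr\"ufer domain and, more generally, over every arithmetical ring. The invariants are cardinal valued functions on the locally closed subsets of the space of indecomposable pp-$1$-types, and we determine exactly which functions occur. Over a Pr\"ufer domain the answer depends only on the value group. Over a valuation domain of rank one it is expressed in terms of monotone curves in the plane. For Pr\"ufer domains without superdecomposable pure-injective modules, we compute the Cantor-Bendixson rank of every point of the Ziegler spectrum from the prime spectrum, and we list all pairs of ordinals which occur as the breadth and the m-dimension of the pp-$1$-lattice. In particular, every ordinal other than $1$ is the Cantor-Bendixson rank of the Ziegler spectrum of a B\'ezout domain. This disproves a conjecture of Gregory.
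\end{abstract}

\maketitle

\tableofcontents

\noindent
Pure-injective abelian groups are classified by a list of cardinal numbers \cite{Kap}, and the same is true over Dedekind domains. Over Pr\"ufer domains, the explicit classification has covered only those pure-injective modules which are assembled from indecomposable ones. The first purpose of this paper is to complete it. The second is to compute exactly the ranks which govern the case where the indecomposable modules suffice.

A pure-injective module over any ring splits into two parts. One is the pure-injective hull of a direct sum of indecomposable modules. The other has no indecomposable summand and, if it is non-zero, is called superdecomposable. The indecomposable pure-injective modules are well understood over valuation domains \cite{Zie,EH}, B\'ezout domains \cite{PT} and Pr\"ufer domains \cite{Fac87,Gre}. Superdecomposable ones were found over valuation rings by Puninski \cite{Pun92}. Building on \cite{PT}, Gregory \cite{Gre} proved that they exist over a Pr\"ufer domain $R$ exactly when the extended positive cone $\Gamma(R)^+_\infty$ of its value group does not have m-dimension. So they exist over all valuation domains with dense value group, over the ring of algebraic integers and over the ring of entire functions. To our knowledge they have not been classified even over a valuation domain with value group $\mathbb{Q}$.

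We now describe our invariants. Let $R$ be an arithmetical ring, for instance a Pr\"ufer domain. The indecomposable pp-$1$-types over $R$ form a topological space $X$ whose closed sets are the supports
\[\supp m:=\{P\in X\st \pp_M(m)\subseteq P\}\]
of elements $m$ of modules $M$. Multiplication by $r\in R$ induces a homeomorphism $\sigma_r$, the shift by $r$, from an open subset $X_r$ of $X$ onto a closed subset. Call a subset of $M$ independent if, for distinct members $m_1,\ldots,m_n$ of it, $a\,|\,m_1r_1+\dots+m_nr_n$ implies $a\,|\,m_ir_i$ for every $i$. For $M$ pure-injective and $A\subseteq X$ non-empty and locally closed, let $\mu_M(A)$ be the least size of a maximal independent set of elements of $M$ with support $\overline{A}$. When $A$ is irreducible, this is the usual multiplicity of an indecomposable summand.

\begin{theorem*}[\ref{classification}]
Let $R$ be an arithmetical ring. The map $M\mapsto\mu_M$ is a bijection from the isomorphism classes of pure-injective $R$-modules onto the cardinal valued functions $\mu$, defined on the non-empty locally closed subsets of $X$, which satisfy the following conditions.
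\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item If $A_i$, $i\in\Lambda$, are non-empty open subsets of $A$ with dense union, then $\mu(A)=\min_i\mu(A_i)$.
\item If $A\subseteq X_r$, then $\mu(\sigma_rA)=\mu(A)$.
\item The space $A$ does not collapse the cardinal $\mu(A)$.
\end{enumerate}
\end{theorem*}

Condition (M3) is a combinatorial condition on the open subsets of $A$, see \ref{defcollapse}. It holds automatically when $R$ is countable, but in general it cannot be dropped, see \ref{excollapse}. The proof also recovers $M$ from $\mu_M$, as the hull of a direct sum of hulls of pp-$1$-types.

Over a Pr\"ufer domain we write the space $X$ and its shifts in terms of the value group. It follows, \ref{transfer}, that Pr\"ufer domains with isomorphic value groups have the same classification of pure-injective modules. This extends the transfer theorem of \cite{Gre} from indecomposable pure-injective modules to all of them. For a valuation domain whose value group $\Gamma$ is dense in $\R$, the result is very concrete, see \ref{rankone}. The superdecomposable modules correspond to multiplicity functions on increasing curves in the positive quadrant which are invariant under translation by $(-\gamma,\gamma)$ for $\gamma\in\Gamma$.

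Several of the ideas have earlier sources. An abstract dimension theory for non-singular injective modules is due to Goodearl and Boyle \cite{GB}, and Facchini \cite{Fac85} carried the decomposition theory of spectral categories over to pure-injective modules. In that language our modules are of type I, and the exhaustion arguments of section \ref{SClass} are of the kind used there. The abstract theory does not identify the objects on which the dimensions are defined. We do this in \ref{link}, and then determine the range of the invariants. Shifts were used to compare indecomposable types in \cite{EH,PT,Gre}. The study of superdecomposable types over valuation rings through graphs of monotone functions is due to Puninski \cite[Ch.~12]{Pun01}. Condition (M1) is modelled on spectral multiplicity theory \cite{Hal}. The effect of cardinal collapse on multiplicities was observed for $AW^*$-algebras by Ozawa \cite{Oza}; see also \cite{GW}.

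Now let $R$ be a Pr\"ufer domain with no superdecomposable pure-injective module. Then the lattice $\pp^1_R$ of pp-$1$-formulae has m-dimension. This ordinal is both the Krull-Gabriel dimension of $R$ and the Cantor-Bendixson (CB) rank of the Ziegler spectrum $\Zg(R)$. It was computed for valuation domains by Puninski \cite{Pun99} and in Krull dimension $1$ by Gregory \cite{Gre}, who also gave upper and lower bounds in general. We compute it in all cases. Let $\Spec^*R$ be the prime spectrum with the inverse topology, and let $Y(R)\subseteq\Spec^*R\times\Spec^*R$ be the subspace of pairs of comparable prime ideals.

\begin{theorem*}[\ref{rankformula} and \ref{rankcor}]
Let $R$ be a Pr\"ufer domain such that $\pp^1_R$ has m-dimension. The CB rank of $N\in\Zg(R)$ is the CB rank of $(\Ass N,\Div N)$ in $Y(R)$. In particular, the m-dimension of $\pp_R^1$ is the CB rank of $Y(R)$.
\end{theorem*}

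Gregory showed that every ordinal which is not the successor of a limit ordinal is the CB rank of the Ziegler spectrum of a B\'ezout domain, and that $1$ is not. She conjectured that the successor of a limit ordinal never occurs. Our last theorem disproves this and gives the exact relationship between the breadth and the m-dimension of $\pp^1_R$. Here $\oplus$ denotes the natural sum of ordinals.

\begin{theorem*}[\ref{geography}]
Let $\alpha,\beta$ be ordinals. There is a Pr\"ufer domain $R$ with $\br\pp_R^1=\alpha$ and $\mdim\pp_R^1=\beta$ if and only if $\alpha\leq\beta\leq\alpha\oplus\alpha$ and, when $\alpha$ is a successor, $\beta\neq\alpha$. The domain can be taken to be B\'ezout.
\end{theorem*}

The smallest counterexample to the conjecture is easy to describe. Take a sequence of groups in which each lexicographically ordered $\Z^n$, $n\geq 1$, occurs infinitely often. In their product, let $\Gamma$ be generated by the direct sum and the sequence of least positive elements. Every B\'ezout domain with value group $\Gamma$ has a Ziegler spectrum of CB rank $\omega+1$.

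Sections \ref{SPreI}--\ref{SValue} contain the classification. Sections \ref{SPreII}--\ref{SGroups} contain the results on ranks. They have their own preliminaries and can be read directly after section \ref{SPreI}.

\section{Preliminaries I}\label{SPreI}

\noindent
Modules are right modules. We write $M^{(\kappa)}$ for the direct sum of $\kappa$ copies of $M$ and $\PE(M)$ for the pure-injective hull of $M$. A commutative ring is \textbf{arithmetical} if its localisations at maximal ideals are valuation rings. The \textbf{Pr\"ufer domains} are the arithmetical domains.

\subsection*{Model theory of modules}
Our general reference is \cite{PSL}. The lattice of pp-$n$-formulae up to equivalence is $\pp^n_R$, with meet $\wedge$ and join $+$. The pp-type of a tuple $\overline m$ in $M$ is $\pp_M(\overline m)$. The pp-$1$-types are the filters of $\pp^1_R$, and $N(p)$ is the pure-injective hull of the type $p$.

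\begin{theorem}\label{two}
Let $R$ be an arithmetical ring.
\begin{enumerate}
\item The lattice $\pp^1_R$ is distributive.
\item Every pp formula in the variables $x_1,\ldots,x_n$ is equivalent to a conjunction of formulae of the form $a\,|\,x_1r_1+\dots+x_nr_n$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[3.1]{EH}. Part (2) is the standard translation, see \cite[\S2.4.2]{PSL}, of Warfield's theorem \cite[Theorem 3]{War} that finitely presented $R$-modules are summands of direct sums of modules $R/aR$. Sections \ref{SSupp} and \ref{SClass} use nothing about $R$ except these two properties, not even commutativity.

Let $\mathcal G$ be the Grothendieck category of additive functors from finitely presented left $R$-modules to abelian groups, and let $U:=R\otimes_R-$. An $n$-tuple $\overline m$ from $M$ gives a morphism $U^n\to M\otimes-$, which we also denote by $\overline m$.

\begin{theorem}\label{functor}\cite[\S\S10.2, 12.1, 12.2]{PSL}
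\begin{enumerate}
\item The functor $M\mapsto M\otimes-$ is full, faithful and right exact, and it preserves direct sums. The injective objects of $\mathcal G$ are, up to isomorphism, the $M\otimes-$ with $M$ pure-injective. The injective hull of $M\otimes-$ is $\PE(M)\otimes-$.
\item There is an order reversing bijection $\phi\mapsto K_\phi$ from $\pp^n_R$ to the finitely generated subobjects of $U^n$ such that $K_\phi\subseteq\ker\overline m$ if and only if $\phi\in\pp_M(\overline m)$.
\end{enumerate}
\end{theorem}

\subsection*{Injective objects}
We write $E(Z)$ for the injective hull of $Z\in\mathcal G$. Two injective objects which embed in each other are isomorphic; the proof in \cite{Bum} works in any Grothendieck category. Two objects are \textbf{orthogonal} if they have no isomorphic non-zero subobjects.

\begin{lemma}\label{orth}
If $Z$ is orthogonal to every $Z_i$, then it is orthogonal to $E(\bigoplus_iZ_i)$. The sum of a family of pairwise orthogonal subobjects of an object is direct.
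\end{lemma}
\begin{proof}
A non-zero subobject of $E(\bigoplus_iZ_i)$ meets some finite subsum. Its intersection with a minimal such subsum embeds in one of the $Z_i$. This proves the first claim. The second follows from it by induction on the size of a finite subfamily.
\end{proof}

\subsection*{Pr\"ufer domains}
Let $R$ be a Pr\"ufer domain. The letters $\mf a,\mf b,\mf c,\mf d,\mf k$ denote finitely generated ideals. The formulae $x\mf a=0$ and $\mf b|x$ define, in a module $M$, the annihilator of $\mf a$ and the submodule $M\mf b$.

A proper ideal $I$ is \textbf{weakly prime} if $\mf a\cap\mf b\subseteq I$ implies $\mf a\subseteq I$ or $\mf b\subseteq I$. In that case $I^\#:=\bigcup_{r\notin I}(I:r)$ is a prime ideal. A prime ideal $\mf p$ is weakly prime, with $\mf p^\#=\mf p$. A pair $(I,J)$ of weakly prime ideals is \textbf{admissible} if $I^\#$ and $J^\#$ are comparable. For $\mf k\neq0$ put $J_{\mf k}:=\{r\in R\st (rR:\mf k)\subseteq J\}$. For an indecomposable pure-injective module $N$, let $\Ass N$ be the set of elements of $R$ which do not act injectively on $N$, and $\Div N$ the set of those which do not act surjectively.

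\begin{theorem}\label{pairs}\cite[1.12, 1.14, 2.4, 2.8, 2.10, 2.13, 7.6]{Gre}
Let $R$ be a Pr\"ufer domain.
\begin{enumerate}
\item The indecomposable pp-$1$-types $P$ are in bijection with the admissible pairs $(I,J)$, in such a way that $x\mf a=0\in P$ if and only if $\mf a\subseteq I$, and $\mf b|x\notin P$ if and only if $\mf b\subseteq J$.
\item Every pp-$1$-formula is equivalent to a conjunction of formulae $x\mf a=0+\mf b|x$. The sets $(\mf c|x\wedge x\mf d=0\,/\,x\mf a=0+\mf b|x)$ form a basis of $\Zg(R)$.
\item Let $J$ be weakly prime, $\mf p\supseteq J^\#$ prime and $\mf k\neq0$. Then $J=JR_{\mf p}\cap R$ and $J_{\mf k}=J\mf kR_{\mf p}\cap R$. The ideal $J_{\mf k}$ is weakly prime, $(J_{\mf k})^\#=J^\#$ and $(J_{\mf k}:\mf k)=J$.
\item The hull $N(I,J)$ of the type corresponding to $(I,J)$ is a module over the localisation of $R$ at $I^\#\cup J^\#$. Moreover, $\Ass N(I,J)=I^\#$ and $\Div N(I,J)=J^\#$.
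\end{enumerate}
\end{theorem}

The \textbf{value group} $\Gamma(R)$ is the lattice ordered abelian group ($\ell$-group) of non-zero finitely generated fractional ideals, ordered by reverse inclusion and written additively. We identify $\Gamma(R)^+_\infty:=\Gamma(R)^+\cup\{\infty\}$ with the set of finitely generated ideals, $\infty$ being the zero ideal. Ideals of $R$ then correspond to filters of $\Gamma(R)^+_\infty$, and weakly prime ideals to proper prime filters. The quotient $(\mf b:\mf k)$ corresponds to $(b-k)\vee0$. By the Jaffard-Kaplansky-Ohm theorem \cite[III.5.3]{FS}, every $\ell$-group is the value group of a B\'ezout domain.

\section{Supports and Shifts}\label{SSupp}

\noindent
In this section and the next, $R$ is an arithmetical ring. Let $X$ be the set of indecomposable pp-$1$-types. Since $\pp^1_R$ is distributive, these are its proper prime filters \cite[4.4]{Zie}. Give $X$ the topology with basic open sets
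\[O_\phi:=\{P\in X\st\phi\notin P\}.\]
By Stone's representation theorem, $X$ is sober and $\phi\mapsto O_\phi$ is an order reversing bijection from $\pp^1_R$ to the compact open sets. Also $p\mapsto\{P\st p\subseteq P\}$ is a bijection from filters to closed sets. The \textbf{support} of $m\in M$, written $\supp m$, is the closed set corresponding to $\pp_M(m)$. Thus $m\in\phi(M)$ if and only if $\supp m\cap O_\phi=\emptyset$.

\begin{lemma}\label{ultra}
If $m+n\in\phi(M)$, then $\supp m\cap O_\phi=\supp n\cap O_\phi$.
\end{lemma}
\begin{proof}
Let $P\in\supp m\cap O_\phi$ and $\psi\in\pp_M(n)$. Then $m=(m+n)-n$ satisfies $\phi+\psi$, so $\phi+\psi\in P$. As $P$ is prime and $\phi\notin P$, we get $\psi\in P$. Hence $P\in\supp n$. The other inclusion is symmetric.
\end{proof}

By \ref{functor}(2), the map
\[O\mapsto K(O):=\sum\{K_\phi\st O_\phi\subseteq O\}\]
is a lattice isomorphism from the open subsets of $X$ to the subobjects of $U$. It satisfies $\ker m=K(X\setminus\supp m)$. For $A\subseteq X$ locally closed, define
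\[U_A:=K\bigl(A\cup(X\setminus\overline A)\bigr)/K(X\setminus\overline A).\]
If $O'\subseteq O$ are open and $O\setminus O'=A$, then $K(O)/K(O')\cong U_A$ by the second isomorphism theorem. We use the following consequences without comment.
\begin{itemize}
\item The subobjects of $U_A$ are the $U_B$ with $B$ open in $A$. Sums and intersections correspond to unions and intersections.
\item The subobject $U_B$ is essential in $U_A$ if and only if $B$ is dense in $A$. In particular, $U_A$ is essential in $U_{\overline A}$.
\item The image of $m:U\to M\otimes-$ is $U_{\supp m}$.
\end{itemize}
Let $N(A)$ be the pure-injective module with $N(A)\otimes-\cong E(U_A)$. It is the hull of the pp-type $\bigcap_{P\in A}P$. We say that $A$ and $B$ are \textbf{orthogonal} if $U_A$ and $U_B$ are, that is, if $N(A)$ and $N(B)$ have no common non-zero direct summand.

\begin{lemma}\label{squarefree}
Let $A\subseteq X$ be locally closed.
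\begin{enumerate}
\item Disjoint open subsets of $A$ are orthogonal.
\item If $Z\neq0$ and $n<\omega$, then $Z^{n+1}$ does not embed in $U_A^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $Z,Z'\subseteq U_A$ are isomorphic and $Z\cap Z'=0$. The graph $\Delta\subseteq Z\oplus Z'$ of an isomorphism meets both $Z$ and $Z'$ trivially. By distributivity, $\Delta=\Delta\cap(Z+Z')=0$. So $Z=0$.

(2) We use induction on $n$, the case $n=0$ being clear. Suppose that $f_0,\ldots,f_n:Z\to U_A^n$ define an embedding of $Z^{n+1}$, and let $\pi:U_A^n\to U_A$ be the last projection. Replacing $Z$ by a non-zero subobject, we may assume that each $\pi f_k$ is zero or a monomorphism. By induction they are not all zero. Say $\pi f_0$ is a monomorphism.

For $k\geq1$, the subobject $Z_k:=(\pi f_k)^{-1}(\pi f_0(Z))$ is essential in $Z$. Indeed, if $Z'\neq0$ and $Z'\cap Z_k=0$, then $\pi f_k(Z')$ and $\pi f_0(Z')$ are disjoint copies of $Z'$ in $U_A$, contrary to (1). So $Z'':=\bigcap_{k\geq1}Z_k\neq0$, and there are $g_k:Z''\to Z$ with $\pi f_k=\pi f_0g_k$ on $Z''$. The maps $f_k-f_0g_k$, for $1\leq k\leq n$, embed $(Z'')^n$ in $\ker\pi=U_A^{n-1}$. This contradicts the induction hypothesis.
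\end{proof}

For $r\in R$, let $X_r:=O_{xr=0}$.

\begin{lemma}\label{shift}
There is a homeomorphism $\sigma_r$ from $X_r$ onto the closed set $X\setminus O_{r|x}$ such that
\begin{enumerate}
\item $U_{\sigma_rA}\cong U_A$ for every locally closed $A\subseteq X_r$, and
\item $\supp(mr)=\sigma_r(X_r\cap\supp m)$ for every element $m$ of every module.
\end{enumerate}
In particular, if $m$ has pp-type $P\in X_r$, then $mr$ has pp-type $\sigma_r(P)$.
\end{lemma}
\begin{proof}
Let $\rho:U\to U$ be the morphism given by $r\in R$. The pp-type of $r$ in $R$ is generated by $r|x$, so $\ker\rho=K(O_{r|x})$. The image of $\rho$ is the kernel of $U\to R/rR\otimes-$. The pp-type of $1+rR$ is generated by $xr=0$, so this image is $K(X_r)$.

Thus $\rho$ induces an isomorphism $U/K(O_{r|x})\cong K(X_r)$, and hence an isomorphism between the lattices of open subsets of $X\setminus O_{r|x}$ and of $X_r$. Both spaces are sober, so this comes from a homeomorphism $\sigma_r$. Part (1) follows. For every open set $O$ we have
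\[\rho^{-1}(K(O))=K\bigl(O_{r|x}\cup\sigma_r(X_r\cap O)\bigr).\]
The morphism given by $mr$ is $m\circ\rho$, so taking $O=X\setminus\supp m$ gives (2). The last claim follows by comparing generic points.
\end{proof}

We call $\sigma_r$ the \textbf{shift} by $r$. A subset of a module $M$ is \textbf{independent} if, for distinct members $m_1,\ldots,m_n$ of it and all $a,r_1,\ldots,r_n\in R$, the relation $a\,|\,\sum_im_ir_i$ implies $a\,|\,m_ir_i$ for all $i$.

\begin{lemma}\label{indep}
A subset of $M$ is independent if and only if the sum of the images of the corresponding morphisms $U\to M\otimes-$ is direct.
\end{lemma}
\begin{proof}
We may assume that the subset is $\{m_1,\ldots,m_n\}$. Let $m_i'\in M^n$ have $m_i$ in position $i$ and $0$ elsewhere. The kernel of $\overline m':U^n\to M^n\otimes-$ is $\bigoplus_i\ker m_i$. So the sum is direct if and only if $\overline m$ and $\overline m'$ have the same kernel, that is, the same pp-type. The summation map $M^n\to M$ shows that $\pp_{M^n}(\overline m')\subseteq\pp_M(\overline m)$. By \ref{two}(2), the opposite inclusion is equivalent to independence.
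\end{proof}

The next proposition says that shifts are the only reason for two modules $N(A)$ and $N(B)$ to have a summand in common.

\begin{proposition}\label{link}
Locally closed sets $A$ and $B$ fail to be orthogonal if and only if there are $b,c\in R$ and non-empty open subsets $A'\subseteq A$ and $B'\subseteq B$ such that $A'\subseteq X_b$, $B'\subseteq X_c$ and $\sigma_bA'=\sigma_cB'$.
\end{proposition}
\begin{proof}
The condition is sufficient by \ref{shift}(1). For necessity, pass to open subsets so that $U_A\cong U_B\neq0$. Then $N:=N(A)\cong N(B)$ contains elements $m$ and $n$, with supports $\overline A$ and $\overline B$, whose images are both essential in $N\otimes-$. If $m=n$, take $b=c=1$ and $A'=B'=A\cap B$. Otherwise, by \ref{indep}, there are $a,b,c\in R$ such that $a$ divides $mb+nc$ but does not divide $mb$. By \ref{ultra},
\[C:=\supp(mb)\cap O_{a|x}=\supp(nc)\cap O_{a|x},\]
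and this set is non-empty. By \ref{shift}(2), $\sigma_b(X_b\cap A)$ is dense and open in $\supp(mb)$, and $\sigma_c(X_c\cap B)$ is dense and open in $\supp(nc)$. Hence
\[C':=C\cap\sigma_b(X_b\cap A)\cap\sigma_c(X_c\cap B)\]
is non-empty and open in both supports. Take $A':=\sigma_b^{-1}C'$ and $B':=\sigma_c^{-1}C'$.
\end{proof}

\section{A Classification Theorem}\label{SClass}

\noindent
In this section $A$, $B$ and $A_j$ denote non-empty locally closed subsets of $X$. We first decide when different numbers of copies of $U_A$ have the same injective hull.

\begin{definition}\label{defcollapse}
Let $\kappa<\lambda$ be infinite cardinals. A non-empty space \textbf{collapses} $\lambda$ to $\kappa$ if it has open subsets $O_{i,\xi}$, for $i<\kappa$ and $\xi<\lambda$, such that
\begin{enumerate}[(i)]
\item $O_{i,\xi}\cap O_{i,\eta}=\emptyset$ whenever $\xi\neq\eta$, and
\item $\bigcup_{i<\kappa}O_{i,\xi}$ is dense for every $\xi$.
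\end{enumerate}
It collapses $\lambda$ if it does so for some $\kappa$. Finite and countable cardinals are never collapsed.
\end{definition}

This property passes to non-empty open subsets. By (ii), at least $\lambda$ of the sets $O_{i,\xi}$ are non-empty. So a space in which all families of pairwise disjoint open sets have size at most $\theta$ collapses no cardinal greater than $\theta$. In particular, no subspace of $X$ collapses a cardinal greater than $|R|+\aleph_0$.

\begin{proposition}\label{collapse}
Let $\kappa<\lambda$ be cardinals. Then $U_A^{(\lambda)}$ embeds in $E(U_A^{(\kappa)})$ if and only if $\kappa$ is infinite and $A$ collapses $\lambda$ to $\kappa$. In that case $E(U_A^{(\lambda)})\cong E(U_A^{(\kappa)})$.
\end{proposition}
\begin{proof}
Suppose that $E(U_A^{(\kappa)})$ contains a direct sum of copies $W_\xi$ of $U_A$, for $\xi<\lambda$. For finite $s\subseteq\kappa$, let $O_{s,\xi}$ be the open subset of $A$ corresponding to the subobject $W_\xi\cap U_A^{(s)}$ of $W_\xi$. Since $U_A^{(\kappa)}$ is essential in its hull, $\bigcup_sO_{s,\xi}$ is dense for every $\xi$. By \ref{squarefree}(2), for fixed $s$ the sets $O_{s,\xi}$ belonging to any $|s|+1$ distinct indices $\xi$ have empty intersection. If $\kappa$ were finite, all the sets $O_{\kappa,\xi}$ would be dense, a contradiction. So $\kappa$ is infinite.

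Fix $s$. Call a non-empty open set decided if, for each $\xi$, it is contained in $O_{s,\xi}$ or disjoint from it. Every non-empty open set contains a decided one: take a non-empty open subset lying in as many $O_{s,\xi}$ as possible. For $1\leq j\leq|s|$, let $O_{s,j,\xi}$ be the union of the decided sets $O$ for which $\xi$ is the $j$th smallest ordinal $\eta$ with $O\subseteq O_{s,\eta}$. For fixed $s$ and $j$ these sets are pairwise disjoint, and $\bigcup_jO_{s,j,\xi}$ is dense in $O_{s,\xi}$. There are $\kappa$ pairs $(s,j)$, so $A$ collapses $\lambda$ to $\kappa$.

Conversely, let $O_{i,\xi}$ be as in \ref{defcollapse}. Remove from $O_{i,\xi}$ the closure of $\bigcup_{i'<i}O_{i',\xi}$. This preserves (i) and (ii), and makes the sets with a given $\xi$ pairwise disjoint. Now $\bigoplus_{i,\xi}U_{O_{i,\xi}}$ embeds essentially in $U_A^{(\lambda)}$ by (ii), and embeds in $U_A^{(\kappa)}$ by (i). So the two hulls embed in each other, and are isomorphic.
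\end{proof}

\begin{definition}
A \textbf{multiplicity function} is a function $\mu$ from the non-empty locally closed subsets of $X$ to cardinals such that
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item $\mu(A)=\min_i\mu(A_i)$ whenever the $A_i$ are non-empty open subsets of $A$ with dense union;
\item $\mu(\sigma_rA)=\mu(A)$ whenever $r\in R$ and $A\subseteq X_r$; and
\item $A$ does not collapse $\mu(A)$.
\end{enumerate}
\end{definition}

It follows from (M1) that $\mu(\overline A)=\mu(A)$ and that $\mu(B)\geq\mu(A)$ for $B$ open in $A$. Call $A$ \textbf{$\mu$-uniform} if $\mu$ is constant on its non-empty open subsets. By (M1), the union of the open $B\subseteq A$ with $\mu(B)>\mu(A)$ is not dense. So every $A$ has a $\mu$-uniform non-empty open subset.

\begin{definition}
Let $M$ be pure-injective. Define $\mu_M(A)$ to be the least cardinality of a set which is maximal among the independent sets of elements of $M$ with support $\overline A$.
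\end{definition}

By \ref{indep}, $\mu_M(A)$ is the least $\kappa$ for which there is a decomposition
\begin{equation}\label{dec}
M\otimes-\;\cong\;E(U_A^{(\kappa)})\oplus E'
\end{equation}
such that $U_A$ does not embed in $E'$. In particular, $\mu_M(A)>0$ if and only if $N(A)$ is a summand of $M$. We say that $A$ is \textbf{$\kappa$-homogeneous} for $M$ if there is a decomposition \eqref{dec} in which $E'$ is orthogonal to $U_A$.

\begin{lemma}\label{homog}
Let $M$ be pure-injective.
\begin{enumerate}
\item Every non-empty open subset of a $\kappa$-homogeneous set is $\kappa$-homogeneous.
\item The cardinal $\mu_M(A)$ is the least $\kappa$ such that some non-empty open subset of $A$ is $\kappa$-homogeneous.
\item If $A$ is $\kappa$-homogeneous and $U_A^{(\lambda)}$ embeds in $M\otimes-$, then $U_A^{(\lambda)}$ embeds in $E(U_A^{(\kappa)})$.
\item If $A$ is $\kappa$-homogeneous and no non-empty open subset of $A$ collapses $\kappa$, then $\mu_M(A)=\kappa$.
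\end{enumerate}
\end{lemma}
\begin{proof}
Put $E:=M\otimes-$. Suppose we have a decomposition \eqref{dec} and an open subset $B$ of $A$ such that $U_B$ is orthogonal to $E'$. Then
\[E\cong E(U_B^{(\kappa)})\oplus E(U_{A\setminus\overline B}^{(\kappa)})\oplus E',\]
so $B$ is $\kappa$-homogeneous by \ref{squarefree}(1) and \ref{orth}. This proves (1).

(2) Take a decomposition \eqref{dec} with $\kappa=\mu_M(A)$ in which $U_A$ does not embed in $E'$. Choose a maximal family of pairwise disjoint open sets $B_j\subseteq A$ such that each $U_{B_j}$ embeds in $E'$. Their images are pairwise orthogonal, so $U_{\bigcup_j B_j}$ embeds in $E'$. Since $E'$ is injective, $\bigcup_jB_j$ cannot be dense. Let $B$ be a non-empty open subset of $A$ disjoint from it. By maximality $U_B$ is orthogonal to $E'$, so $B$ is $\mu_M(A)$-homogeneous.

Now let $\kappa$ be least such that some open $A_0\subseteq A$ is $\kappa$-homogeneous. Extend $A_0$ to a maximal family of pairwise disjoint open sets $A_j\subseteq A$, each $\kappa_j$-homogeneous for some $\kappa_j$. Then $\kappa_j\geq\kappa$, and the union of the $A_j$ is dense by the previous paragraph. Choose subobjects $Z_j\cong U_{A_j}^{(\kappa)}$ of $E$, with $Z_0$ such that $E/E(Z_0)$ is orthogonal to $U_{A_0}$. They are pairwise orthogonal, so their sum is direct and its hull is isomorphic to $E(U_A^{(\kappa)})$. A complement of this hull embeds in $E/E(Z_0)$, so it contains no copy of $U_A$. Hence $\mu_M(A)\leq\kappa$.

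(3) By \ref{orth}, a copy of $U_A^{(\lambda)}$ meets $E'$ trivially.

(4) Let $\kappa':=\mu_M(A)$. By (2), $\kappa'\leq\kappa$ and some open $B\subseteq A$ is $\kappa'$-homogeneous. By (3), $U_B^{(\kappa)}$ embeds in $E(U_B^{(\kappa')})$. So $\kappa'=\kappa$ by \ref{collapse}.
\end{proof}

\begin{proposition}\label{ismult}
For every pure-injective module $M$, $\mu_M$ is a multiplicity function.
\end{proposition}
\begin{proof}
Condition (M1) follows from \ref{homog}(1) and (2), and (M2) follows from \ref{shift}(1). Suppose that $A$ collapses $\lambda:=\mu_M(A)$ to $\kappa$. Take a $\lambda$-homogeneous open subset $B$ of $A$. By \ref{collapse}, $B$ is also $\kappa$-homogeneous, contrary to \ref{homog}(2).
\end{proof}

Say that $A$ is \textbf{adapted} to $M$ if it is $\mu_M(A)$-homogeneous for $M$. By \ref{homog}(1) and (2), every $A$ has an adapted non-empty open subset. Moreover, an adapted set is $\mu_M$-uniform and all its non-empty open subsets are adapted.

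Call a family of pairwise orthogonal sets $A_j$ \textbf{complete} if no $A$ is orthogonal to all of them. By Zorn's lemma, we can choose a complete family from any collection which contains a non-empty open subset of every $A$. So there are complete families of sets adapted to any two given modules, and complete families of $\mu$-uniform sets.

\begin{theorem}\label{classification}
Let $R$ be an arithmetical ring. The map $M\mapsto\mu_M$ is a bijection from the isomorphism classes of pure-injective $R$-modules onto the multiplicity functions. If $(A_j)$ is a complete family of sets adapted to $M$, then
\[M\cong\PE\Bigl(\bigoplus_jN(A_j)^{(\mu_M(A_j))}\Bigr).\]
\end{theorem}
\begin{proof}
We first prove the formula. Put $E:=M\otimes-$ and $\kappa_j:=\mu_M(A_j)$. Choose subobjects $Z_j\cong U_{A_j}^{(\kappa_j)}$ of $E$ such that $E/E(Z_j)$ is orthogonal to $U_{A_j}$. Their sum is direct by \ref{orth}. Write $E=E(\bigoplus_jZ_j)\oplus(M'\otimes-)$. The second summand embeds in each $E/E(Z_j)$, so it is orthogonal to every $U_{A_j}$. The support of a non-zero element of $M'$ would therefore be orthogonal to every $A_j$. By completeness, $M'=0$, and the formula follows.

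If $\mu_M=\mu_{M'}$, apply the formula to a complete family of sets adapted to both modules. This gives $M\cong M'$.

Finally, let $\mu$ be a multiplicity function. Choose a complete family $(A_j)$ of $\mu$-uniform sets. Put $\kappa_j:=\mu(A_j)$ and $M:=\PE(\bigoplus_jN(A_j)^{(\kappa_j)})$. By \ref{orth}, $A_j$ is $\kappa_j$-homogeneous for $M$. By (M3) and uniformity, no non-empty open subset of $A_j$ collapses $\kappa_j$. So, by \ref{homog}(1) and (4), $\mu_M$ and $\mu$ agree on the non-empty open subsets of $A_j$.

Let $A$ be arbitrary. Each non-empty open subset of $A$ fails to be orthogonal to some $A_j$. By \ref{link}, it contains a non-empty open set $A'$ which has a shift in common with an open subset of $A_j$. Both functions satisfy (M2), so $\mu_M(A')=\mu(A')$. These sets $A'$ have dense union in $A$, so $\mu_M(A)=\mu(A)$ by (M1).
\end{proof}

\begin{cor}\label{summands}
Let $M$ and $M'$ be pure-injective.
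\begin{enumerate}
\item $M$ is isomorphic to a direct summand of $M'$ if and only if $\mu_M\leq\mu_{M'}$.
\item $\mu_{M\oplus M'}$ is the unique multiplicity function which agrees with $\mu_M+\mu_{M'}$ on all sets which are both $\mu_M$-uniform and $\mu_{M'}$-uniform.
\item $\mu_{N(A)}$ is the least multiplicity function which is non-zero at $A$.
\item $M$ has no indecomposable summand if and only if $\mu_M(A)=0$ for all irreducible $A$.
\end{enumerate}
\end{cor}
\begin{proof}
By (M1), inequalities between multiplicity functions can be checked on sets adapted to both $M$ and $M'$. For (1), sufficiency follows from the formula in \ref{classification}. Necessity follows, on such sets, from \ref{homog}(3), \ref{collapse} and (M3).

For (2), a set $A$ adapted to both modules is $(\mu_M(A)+\mu_{M'}(A))$-homogeneous for $M\oplus M'$. This cardinal is finite or equals one of its two summands, so \ref{homog}(4) applies. Now use (M1).

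Part (3) follows from (1). For (4), every indecomposable pure-injective module has the form $N(A)$. The module $N(A)$ is indecomposable exactly when $U_A$ is uniform, that is, when $A$ is irreducible.
\end{proof}

\section{The Classification in Terms of the Value Group}\label{SValue}

\noindent
Let $\Gamma$ be an $\ell$-group. For a proper prime filter $I$ of $\Gamma^+_\infty$, put $I^\#:=\{a\st a+k\in I\text{ for some }k\notin I\}$. Let $X(\Gamma)$ be the set of pairs $(I,J)$ of proper prime filters with $I^\#$ and $J^\#$ comparable. Give it the topology with basic open sets
\[O(a,b):=\{(I,J)\st a\notin I,\ b\in J\},\qquad a\in\Gamma^+,\ b\in\Gamma^+_\infty.\]
For $k\in\Gamma^+$, let $X_k:=O(k,\infty)$ and define, for $(I,J)\in X_k$,
\[\sigma_k(I,J):=\bigl(\{a\st a+k\in I\},\ \{b\st(b-k)\vee0\in J\}\bigr).\]
When $\Gamma=\Gamma(R)$ for a Pr\"ufer domain $R$, parts (1) and (2) of \ref{pairs} identify $X(\Gamma)$ with the space $X$ of section \ref{SSupp}. In terms of ideals, $\sigma_{\mf k}(I,J)=((I:\mf k),J_{\mf k})$.

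\begin{lemma}\label{shiftideal}
Let $R$ be a Pr\"ufer domain and $0\neq r\in R$. Then $\sigma_r=\sigma_{rR}$.
\end{lemma}
\begin{proof}
Let $m\in N:=N(I,J)$ realise the type $P$ corresponding to $(I,J)$, where $r\notin I$. The annihilator of $mr$ is $(I:r)$. Let $V$ be the localisation of $R$ at $I^\#\cup J^\#$. By \ref{pairs}(3), it remains to show, for $b\in R$, that $b$ divides $mr$ if and only if $b\notin rJV$.

If $r\in bV$, both statements hold. Otherwise $bV=rcV$ for some $c\in R$, and $b$ divides $mr$ if and only if $c|x+xr=0$ belongs to $P$. Since $P$ is prime and $xr=0\notin P$, this is equivalent to $c\notin J$, and so to $b\notin rJV$.
\end{proof}

Apply this to a B\'ezout domain with value group $\Gamma$. It shows that every $\sigma_k$ is a homeomorphism from $X_k$ onto a closed subset of $X(\Gamma)$.

\begin{theorem}\label{transfer}
Let $R$ be a Pr\"ufer domain with value group $\Gamma$. The pure-injective $R$-modules are classified, through $M\mapsto\mu_M$, by the cardinal valued functions on the non-empty locally closed subsets of $X(\Gamma)$ which satisfy \textnormal{(M1)} and \textnormal{(M3)} and are invariant under all $\sigma_k$ with $k\in\Gamma^+$.

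Consequently, an isomorphism between the value groups of two Pr\"ufer domains induces a bijection between their isomorphism classes of pure-injective modules. This bijection preserves finite direct sums, direct summands, superdecomposability and the modules $N(A)$.
\end{theorem}
\begin{proof}
By \ref{classification}, \ref{summands} and \ref{shiftideal}, it is enough to show that a multiplicity function $\mu$ is invariant under $\sigma_{\mf k}$, where $\mf k=r_1R+\dots+r_nR$ and the $r_i$ are non-zero.

Let $Z_i$ be the set of points of $X_{r_i}$ at which $\sigma_{r_i}$ and $\sigma_{\mf k}$ agree. Let $(I,J)\in X_{\mf k}$ and $\mf p:=I^\#\cup J^\#$. Then $\mf kR_{\mf p}=r_iR_{\mf p}$ for some $i$, and so $(I,J)\in Z_i$ by \ref{pairs}(3). Thus $X_{\mf k}=Z_1\cup\dots\cup Z_n$.

Let $A\subseteq X_{\mf k}$ be locally closed. As this union is finite, each non-empty open subset of $A$ contains a non-empty open set $B$ in which some $Z_i\cap B$ is dense. We may assume $B\subseteq X_{r_i}$. Then $\sigma_{\mf k}B$ and $\sigma_{r_i}B$ have the same closure, so $\mu(\sigma_{\mf k}B)=\mu(\sigma_{r_i}B)=\mu(B)$. By (M1), $\mu(\sigma_{\mf k}A)=\mu(A)$.
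\end{proof}

\begin{example}\label{excollapse}
There are a B\'ezout domain and a non-zero module $N=N(A)$ over it such that $\PE(N^{(\aleph_0)})\cong\PE(N^{(\aleph_1)})$. So \textnormal{(M3)} cannot be omitted.
\end{example}
\begin{proof}
Let $Z$ be the product of countably many copies of the one-point compactification of the discrete space $\omega_1$. The sets $\{z\st z_i=\xi\}$, for $i<\omega$ and $\xi<\omega_1$, show that $Z$ collapses $\aleph_1$ to $\aleph_0$. Let $\Gamma$ be the group of continuous functions $Z\to\Z$, and let $u$ be the constant function $1$. The proper prime filters containing $u$ are the filters $I_z:=\{f\st f(z)>0\}$ for $z\in Z$. They are pairwise incomparable and $I_z^\#=I_z$. So the locally closed set $A:=O(0,u)\setminus O(u,\infty)$ consists of the pairs $(I_z,I_z)$, and it is homeomorphic to $Z$. Now apply \ref{collapse}.
\end{proof}

\subsection*{Valuation domains of rank one}
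Let $\Gamma$ be a dense subgroup of $\R$. Every pair of proper filters of $\Gamma^+_\infty$ is a point of $X=X(\Gamma)$. Define the \textbf{position} of $(I,J)$ to be $(\inf I,\inf J)\in[0,\infty]^2$. Note that at most two filters have a given infimum.

By a \textbf{curve} we mean a non-empty compact perfect set $T\subseteq(0,\infty)^2$ which is totally ordered by the product order and has at most two points on each horizontal or vertical line. Curves need not be connected. A \textbf{piece} of $T$ is the closure of a non-empty open subset of $T$. It is again a curve.

Let $F_T\subseteq X$ be the closure of the set of points whose position $(s',t')$ satisfies $s'<s$ and $t'>t$ for some $(s,t)\in T$. Put $Q(a,b):=\{(s,t)\st s>a,\ t<b\}$. Since $\Gamma$ is dense,
\begin{equation}\label{meets}
F_T\cap O(a,b)\neq\emptyset\quad\text{if and only if}\quad T\cap Q(a,b)\neq\emptyset.
\end{equation}

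\begin{lemma}\label{curves}
\leavevmode
\begin{enumerate}
\item For a curve $T$, the map $T'\mapsto F_{T'}$ is an order isomorphism from the pieces of $T$ onto the non-empty regular closed subsets of $F_T$. So $F_T$ has no non-empty irreducible open subset and no uncountable family of pairwise disjoint open subsets.
\item The set $F_T$ determines $T$.
\item If a non-empty closed set $F\subseteq X$ has no non-empty irreducible open subset, then some regular closed subset of $F$ has the form $F_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following construction. Take an infinite totally ordered subset of $(0,\infty)^2$ with at most two points on each horizontal or vertical line. It contains points $x_i=(s_i,t_i)$ with $s_1<s_2<s_3$ and $t_1<t_2<t_3$. Choose $a,b\in\Gamma$ with $s_1<a<s_2$ and $t_2<b<t_3$. Then $x_2\in Q(a,b)$. Every point $(s,t)$ with $s\geq a$ and $t\leq b$ which is comparable with $x_1$ and $x_3$ lies in the rectangle with corners $x_1$ and $x_3$.

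(1) Since $T$ is perfect, the $x_i$ can be chosen in $T$ arbitrarily near any of its points. So every non-empty open subset of $T$ contains a non-empty set $T\cap Q(a,b)$. Both the $Q(a,b)$ and the $O(a,b)$ intersect by taking the maximum of the first parameters and the minimum of the second. By \eqref{meets}, the sets $T\cap Q(a,b)$ and $F_T\cap O(a,b)$ therefore have the same disjointness relation. So matching their closures extends to an isomorphism between the Boolean algebras of regular closed subsets of $T$ and of $F_T$. It sends $T'$ to the closed set which meets $O(a,b)$ exactly when $T'$ meets $Q(a,b)$. This set is $F_{T'}$.

(2) Suppose $F_T=F_{T'}$. By \eqref{meets} and density of $\Gamma$, the curves $T$ and $T'$ meet the same quadrants $Q(a,b)$ for all real $a,b>0$. Choose $x_i\in T$ and $a,b$ as above. Then $T'$ contains a point $(s,t)\in Q(a,b)$. The curve $T$ misses $Q(s_1,t_1)$ and $Q(s_3,t_3)$, and so does $T'$. Hence $t\geq t_1$ and $s\leq s_3$, so $(s,t)$ lies in the rectangle with corners $x_1$ and $x_3$. It follows that $T\subseteq T'$. By symmetry, $T=T'$.

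(3) Let $Z$ be the set of points of $F$ which are minimal under inclusion of pp-types. It is dense in $F$. Every non-empty open subset of $Z$ is infinite, since otherwise $F$ would have a non-empty irreducible open subset. As for minimal prime filters in any distributive lattice, each $Z\cap O_\phi$ is clopen in $Z$. So the position map is continuous on $Z$.

Distinct points $(I,J)$ and $(I',J')$ of $Z$ are incomparable types. So, after interchanging them if necessary, $I\supsetneq I'$ and $J\supsetneq J'$. Thus the positions of the points of $Z$ are totally ordered, and each horizontal or vertical line contains the positions of at most two of these points.

Our construction now gives $a,b$ such that $Z_0:=Z\cap O(a,b)$ is non-empty and its positions lie in a compact subset of $(0,\infty)^2$. By continuity, none of these positions is isolated among them. Let $T$ be their closure. It is compact, perfect and totally ordered. If $T$ had three points on a horizontal or vertical line, then all positions near the middle one would lie on that line, which is impossible. So $T$ is a curve.

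If $Z_0$ meets $O(a',b')$, then it does so in infinitely many points, and one of them has its position in $Q(a',b')$. Conversely, if $T$ meets $Q(a',b')$, then $Z_0$ meets $O(a',b')$. By \eqref{meets}, $F_T$ is the closure of $Z_0$, which is the closure of $F\cap O(a,b)$.
\end{proof}

\begin{theorem}\label{rankone}
Let $V$ be a valuation domain whose value group $\Gamma$ is a dense subgroup of $\R$. Send $M$ to the function $T\mapsto\mu_M(F_T)$. This gives a bijection from the isomorphism classes of superdecomposable pure-injective $V$-modules onto the non-zero cardinal valued functions $\nu$ on curves such that
\begin{enumerate}[(i)]
\item $\nu(T)=\min_i\nu(T_i)$ whenever the $T_i$ are pieces of $T$ with dense union, and
\item $\nu(T+(-\gamma,\gamma))=\nu(T)$ whenever $\gamma\in\Gamma$ and both sets are curves.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu$ satisfy (M1) and vanish on irreducible sets, and put $\nu(T):=\mu(F_T)$. By \ref{curves}(1), $\nu$ satisfies (i). If $A$ has a non-empty irreducible open subset, then $\mu(A)=0$. Otherwise, by \ref{curves}(3), the regular closed subsets of $\overline A$ of the form $F_T$ have dense union, so
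\[\mu(A)=\min\{\nu(T)\st F_T\text{ is regular closed in }\overline A\}.\]
Conversely, let $\nu$ satisfy (i). By \ref{curves}, these two rules define a function $\mu$ which satisfies (M1), vanishes on irreducible sets and has $\mu(F_T)=\nu(T)$. It satisfies (M3) because no non-empty open subset of any $F_T$ collapses a cardinal.

It remains to compare (ii) with (M2). Let $\gamma\in\Gamma^+$ and suppose that $T$ lies strictly to the right of the line $s=\gamma$. We have $\sigma_\gamma^{-1}O(a,b)=O(a+\gamma,(b-\gamma)\vee0)$. So \eqref{meets} shows that $F_T\cap X_\gamma$ is dense in $F_T$ and that
\[\sigma_\gamma(F_T\cap X_\gamma)=F_{T+(-\gamma,\gamma)}.\]
Hence (M2) implies (ii). Now let $A\subseteq X_\gamma$ and let $F_T$ be regular closed in $\overline A$. By \eqref{meets}, the pieces of $T$ lying strictly to the right of this line have dense union in $T$. Hence (ii) and (M1) imply (M2). The theorem follows from \ref{classification} and \ref{summands}(4).
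\end{proof}

For example, the segments $\{(s,\theta s)\st1\leq s\leq2\}$ for $\theta>0$ give continuum many superdecomposable modules, no two of which have a common non-zero summand.

\section{Preliminaries II}\label{SPreII}

\noindent
We write $\rk y$ for the CB rank of a point $y$ of a topological space, with $\rk y=\infty$ if $y$ lies in all derivatives. It follows from the definition that
\begin{equation}\label{recursion}
\rk y=\min_{O}\ \sup\{\rk z+1\st z\in O,\ z\neq y\},
\end{equation}
where $O$ runs through a neighbourhood basis of $y$. The rank of a point does not change on passing to an open subspace containing it. The \textbf{natural sum} $\xi\oplus\eta$ of two ordinals is obtained by adding the coefficients of their Cantor normal forms. Equivalently, it is the least ordinal greater than all $\xi'\oplus\eta$ with $\xi'<\xi$ and all $\xi\oplus\eta'$ with $\eta'<\eta$.

\begin{lemma}\label{openmap}
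A continuous open map $f:Z\to Y$ with discrete fibres satisfies $\rk f(z)=\rk z$ for all $z\in Z$.
\end{lemma}
\begin{proof}
If $z$ is isolated, then so is $f(z)$, because $f$ is open. If $f(z)$ is isolated, then its fibre is open and discrete, so $z$ is isolated. Hence $Z'=f^{-1}(Y')$. For any $C\subseteq Y$, the restriction $f^{-1}(C)\to C$ is again continuous and open with discrete fibres. By ordinal induction, $Z^{(\xi)}=f^{-1}(Y^{(\xi)})$ for all $\xi$.
\end{proof}

We refer to \cite[\S3]{Gre} for the definitions of the m-dimension $\mdim L$ and the breadth $\br L$ of a modular lattice $L$. We need them only through the next theorem. The space $\Spec^*R$ is the set of prime ideals of $R$ with basic open sets $V(\mf a):=\{\mf p\st\mf a\subseteq\mf p\}$, for $\mf a$ finitely generated. A Pr\"ufer domain is \textbf{strongly discrete} if $\mf pR_{\mf p}$ is principal for every prime ideal $\mf p$.

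\begin{theorem}\label{known}
Let $R$ be a Pr\"ufer domain.
\begin{enumerate}
\item \cite[3.4]{Pun03} The m-dimension of $\pp^1_R$ equals the CB rank of $\Zg(R)$.
\item \cite[6.8, 6.10]{Gre} The lattice $\pp^1_R$ has m-dimension if and only if $\Gamma(R)^+_\infty$ does, and $\br\pp^1_R=\mdim\Gamma(R)^+_\infty$.
\item \cite[7.2, 7.8]{Gre} If $\Gamma(R)^+_\infty$ has m-dimension $\alpha$, then $R$ is strongly discrete and $\Spec^*R$ has CB rank $\alpha$.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{Gre} for B\'ezout domains. Its hypothesis and conclusions depend only on the value group, so it holds for all Pr\"ufer domains.

\section{Calculating the Cantor-Bendixson rank of $\Zg(R)$}\label{SRank}

\noindent
Let $R$ be a Pr\"ufer domain. Let $Y(R)$ be the subspace of $\Spec^*R\times\Spec^*R$ consisting of the pairs of comparable prime ideals. By \ref{pairs}(4), there is a map
\[\pi:\Zg(R)\to Y(R),\qquad N\mapsto(\Ass N,\Div N).\]
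The open sets which we use to separate the points of a fibre of $\pi$ are those of \cite[7.10, 7.13]{Gre}. The new ingredient is that $\pi$ is open.

\begin{theorem}\label{rankformula}
The map $\pi$ is continuous, open and surjective. If $R$ is strongly discrete, then its fibres are discrete, and hence
\[\rk N=\rk(\Ass N,\Div N)\qquad\text{for all }N\in\Zg(R).\]
\end{theorem}
\begin{proof}
We have $\pi(N(\mf p,\mf q))=(\mf p,\mf q)$, so $\pi$ is surjective. The conditions $a\in\Ass N$ and $b\in\Div N$ define the open sets $(xa=0\,/\,x=0)$ and $(x=x\,/\,b|x)$, so $\pi$ is continuous.

Consider a basic open set $W:=(\mf c|x\wedge x\mf d=0\,/\,x\mf a=0+\mf b|x)$. By \ref{pairs}(1), it consists of the modules $N(I,J)$ with $(I,J)$ admissible and
\begin{equation}\label{box}
\mf a\nsubseteq I,\qquad\mf d\subseteq I,\qquad\mf c\nsubseteq J,\qquad\mf b\subseteq J.
\end{equation}
It is empty if $\mf a$ or $\mf c$ is zero. Otherwise the ideals $(\mf d:\mf a)$ and $(\mf b:\mf c)$ are finitely generated, and we claim that
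\[\pi(W)=Y(R)\cap\bigl(V((\mf d:\mf a))\times V((\mf b:\mf c))\bigr).\]
If \eqref{box} holds, choose $a\in\mf a\setminus I$. Then $(\mf d:\mf a)\subseteq(I:a)\subseteq I^\#$, and likewise $(\mf b:\mf c)\subseteq J^\#$. Conversely, let $(\mf p,\mf q)$ lie in the right hand side, and put $I:=\mf p_{\mf a}$ and $J:=\mf q_{\mf c}$. By \ref{pairs}(3), $I^\#=\mf p$ and $J^\#=\mf q$, so $(I,J)$ is admissible. As $(I:\mf a)=\mf p$ is proper, $\mf a\nsubseteq I$. For $d\in\mf d$ we have $(dR:\mf a)\subseteq\mf p$, so $\mf d\subseteq I$. The same applies to $J$. Thus \eqref{box} holds, which proves the claim. So $\pi$ is open.

Now let $R$ be strongly discrete, and let $I$ be weakly prime with $I^\#=\mf p$. Choose $s\in\mf p$ generating $\mf pR_{\mf p}$, and then $a\notin I$ with $as\in I$. The only ideal of $R_{\mf p}$ which contains $as$ but not $a$ is $asR_{\mf p}$. So, by \ref{pairs}(3), $I$ is the only weakly prime ideal $I'$ with $(I')^\#=\mf p$, $a\notin I'$ and $as\in I'$. Given an admissible pair $(I,J)$, choose $a,s$ in this way for $I$, and $c,t$ for $J$. By \eqref{box}, the open set $(c|x\wedge xas=0\,/\,xa=0+ct|x)$ meets the fibre of $N(I,J)$ in that point alone. So the fibres are discrete, and \ref{openmap} applies.
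\end{proof}

The only neighbourhood of $0$ in $\Spec^*R$ is the whole space, and the same is true of $(0,0)$ in $Y(R)$. So the CB ranks of the two spaces are $\rk0$ and $\rk(0,0)$.

\begin{cor}\label{rankcor}
Let $R$ be a Pr\"ufer domain. Then $\pp^1_R$ has m-dimension if and only if $R$ is strongly discrete and $\Spec^*R$ has CB rank. In that case
\[\alpha:=\br\pp^1_R=\rk0\qquad\text{and}\qquad\beta:=\mdim\pp^1_R=\rk(0,0).\]
Moreover, $\alpha\leq\beta\leq\alpha\oplus\alpha$, and $\beta>\alpha$ if $\alpha$ is a successor.
\end{cor}
\begin{proof}
Suppose that $\Spec^*R$ has CB rank. By induction, using \eqref{recursion}, $\rk(\mf p,\mf q)\leq\rk\mf p\oplus\rk\mf q$. The diagonal of $Y(R)$ is homeomorphic to $\Spec^*R$, so $\rk(\mf p,\mf p)\geq\rk\mf p$. Together with \ref{known} and \ref{rankformula}, this proves everything except the last claim.

If $\alpha=\gamma+1$, there is a prime $\mf p\neq0$ of rank $\gamma$. Every neighbourhood of $(\mf p,0)$ contains $(\mf p,\mf p)$. So $\gamma\leq\rk(\mf p,\mf p)<\rk(\mf p,0)<\rk(0,0)$.
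\end{proof}

The two weak inequalities are those of \cite[7.14]{Gre}. The upper bound is written there as $\alpha\cdot2$, which has to be read as the natural sum $\alpha\oplus\alpha$.

\section{Lattice ordered abelian groups with prescribed ranks}\label{SGroups}

\noindent
We show that the restrictions in \ref{rankcor} are the only ones. Let $\Gamma$ be an $\ell$-group and $R$ a B\'ezout domain with value group $\Gamma$. Write $S(\Gamma):=\Spec^*R$ and $Y(\Gamma):=Y(R)$.

The prime ideals $\mf p$ of $R$ correspond, reversing inclusion, to the convex $\ell$-subgroups $C$ such that $\Gamma/C$ is totally ordered. We call these \textbf{prime subgroups}. The zero ideal corresponds to $\Gamma$, and $\Gamma/C$ is the value group of $R_{\mf p}$. The basic open sets of $S(\Gamma)$ are the whole space and the sets $V(g)=\{C\st g\notin C\}$ for $g\in\Gamma^+$.

Call $\Gamma$ \textbf{ranked} if $S(\Gamma)$ has CB rank and $\Gamma/C$ has a least positive element for every proper prime subgroup $C$. By \ref{rankcor}, this says that $\pp^1_R$ has m-dimension. Its breadth and m-dimension are then
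\[\alpha(\Gamma):=\sup\{\rk p+1\st0\neq p\in S(\Gamma)\},\qquad\beta(\Gamma):=\sup\{\rk y+1\st(0,0)\neq y\in Y(\Gamma)\}.\]
For $u>0$ in a ranked group $\Gamma$ we need three more ordinals:
\begin{align*}
c(\Gamma,u)&:=\sup\{\rk p+1\st p\in V(u)\},\\
d(\Gamma,u)&:=\sup\{\rk(p,q)+1\st(p,q)\in Y(\Gamma),\ p,q\in V(u)\},\\
e(\Gamma,u)&:=\sup\{\rk(p,q)+1\st(p,q)\in Y(\Gamma),\ p\in V(u)\}.
\end{align*}

\begin{example}\label{lex}
Let $H_\delta$ be the free abelian group on $\varepsilon_\xi$, $\xi<\delta$, totally ordered by the sign of the coefficient with the largest index. Then $H_\delta$ is ranked, $\alpha(H_\delta)=\delta$ and $\beta(H_\delta)=\delta\oplus\delta$. For $\gamma<\delta$, the pair $(H_\delta,\varepsilon_\gamma)$ has
\[c=\gamma+1,\qquad d=(\gamma\oplus\gamma)+1,\qquad e=(\gamma\oplus\delta)+1.\]
\end{example}
\begin{proof}
The prime subgroups are the $H_\xi$ with $\xi\leq\delta$. The least neighbourhood of $H_\xi$ is $\{H_\eta\st\eta\leq\xi\}$, which is $V(\varepsilon_\xi)$ when $\xi<\delta$. By \eqref{recursion}, $\rk H_\xi=\xi$ and $\rk(H_\xi,H_\eta)=\xi\oplus\eta$.
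\end{proof}

\begin{lemma}\label{factor}
If $\Gamma=\Gamma_1\times\Gamma_2$, then $C\mapsto C\times\Gamma_2$ identifies $S(\Gamma_1)\setminus\{0\}$ with the open subspace of $S(\Gamma)$ consisting of the prime subgroups which do not contain $\Gamma_1$. It identifies $Y(\Gamma_1)\setminus\{(0,0)\}$ with an open subspace of $Y(\Gamma)$. A direct sum of ranked groups $\Gamma_i$ is ranked, with $\alpha=\sup_i\alpha(\Gamma_i)$ and $\beta=\sup_i\beta(\Gamma_i)$.
\end{lemma}
\begin{proof}
We have $g_1\wedge g_2=0$ for $g_i\in\Gamma_i^+$. So a prime subgroup which does not contain $\Gamma_1$ contains $\Gamma_2$. These subgroups form the open set $\bigcup_{g\in\Gamma_1^+}V(g)$. Any proper prime subgroup comparable with one of them is again one of them. This gives the first two claims. In a direct sum, every proper prime subgroup fails to contain some $\Gamma_i$, and the last claim follows.
\end{proof}

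Suppose we are given a non-empty set of pairs, each consisting of a ranked group and a positive element. List them as $(\Gamma_i,u_i)$, $i\in\Lambda$, with each pair repeated infinitely often. Their \textbf{amalgam} is the pair $(\Gamma,u)$, where
\[u:=(u_i)_{i\in\Lambda}\qquad\text{and}\qquad\Gamma:=\bigoplus_{i\in\Lambda}\Gamma_i+\Z u\ \subseteq\ \prod_{i\in\Lambda}\Gamma_i.\]
This is an $\ell$-subgroup of the product. We write $\bar\alpha,\bar\beta,\bar c,\bar d,\bar e$ for the suprema of the invariants of the given pairs.

\begin{lemma}\label{amalgam}
The amalgam is ranked, and its invariants are
\[c=\bar c+1,\quad d=\bar d+1,\quad e=\max(\bar d+1,\bar e)+1,\quad\alpha=\max(\bar\alpha,c),\quad\beta=\max(\bar\beta,e).\]
\end{lemma}
\begin{proof}
Each $\Gamma_i$ is a direct factor of $\Gamma$. By \ref{factor}, the prime subgroups which fail to contain some $\Gamma_i$, and the pairs involving them, keep their ranks. The only other proper prime subgroup is $p_\infty:=\bigoplus_i\Gamma_i$, and $\Gamma/p_\infty\cong\Z$. The point $p_\infty$ is comparable only with itself and $0$.

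An element of $\Gamma^+\setminus p_\infty$ agrees in almost all coordinates with $nu$ for some $n\geq1$. So the sets $\{p_\infty\}\cup\bigcup_{i\in\Lambda'}V(u_i)$, for $\Lambda'\subseteq\Lambda$ cofinite, form a neighbourhood basis of $p_\infty$. Each pair is repeated infinitely often, so \eqref{recursion} gives
\[\rk p_\infty=\bar c,\qquad\rk(p_\infty,p_\infty)=\bar d,\qquad\rk(p_\infty,0)=\rk(0,p_\infty)=\max(\bar d+1,\bar e).\]
The formulae follow.
\end{proof}

\begin{proposition}\label{small}
For every ordinal $\beta\neq1$ there is a ranked group $\Gamma$ such that $\beta(\Gamma)=\beta$ and $\alpha(\Gamma)\leq\alpha$ for all $\alpha$ with $\alpha\oplus\alpha\geq\beta$.
\end{proposition}
\begin{proof}
For $\beta=0$ take the trivial group. For a limit $\beta$, take the direct sum of the groups obtained for $2\leq\beta'<\beta$. So let $\beta=\nu+1$ with $\nu\geq1$. We use the following fact about Cantor normal forms. If all exponents of $\delta$ are at least $\tau$, then
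\begin{equation}\label{halving}
\gamma<\delta+\omega^\tau\quad\text{implies}\quad\gamma\oplus\gamma<(\delta\oplus\delta)+\omega^\tau.
\end{equation}

\smallskip\noindent
\textbf{Case 1:} All coefficients of $\nu$ are even.

Then $\nu=\delta\oplus\delta$ with $\delta\geq1$, and $\alpha\oplus\alpha\geq\beta$ forces $\alpha\geq\delta+1$. Take the amalgam of the pairs $(H_\delta,\varepsilon_\gamma)$ for $\gamma<\delta$. By \ref{lex}, $\bar\alpha=\bar c=\delta$ and $\bar\beta=\bar e=\nu$. Write $\delta=\delta_0+\omega^\tau$ with all exponents of $\delta_0$ at least $\tau$. By \eqref{halving}, $\bar d\leq(\delta_0\oplus\delta_0)+\omega^\tau<\nu$. So, by \ref{amalgam}, the amalgam has $\alpha(\Gamma)=\delta+1$ and $\beta(\Gamma)=\nu+1$.

\smallskip\noindent
\textbf{Case 2:} Some coefficient of $\nu$ is odd.

Let $\tau$ be the largest exponent with an odd coefficient. Then $\nu=\zeta+\omega^\tau+\rho$, where $\zeta=\delta\oplus\delta$, all exponents of $\delta$ are at least $\tau$, and $\rho<\omega^\tau$. By \eqref{halving}, $\alpha\oplus\alpha\geq\beta$ forces $\alpha\geq\delta+\omega^\tau$. If $\tau=0$, then $H_{\delta+1}$ is as required.

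Suppose $\tau>0$. Let $G_0$ be the amalgam of the pairs $(H_{\delta+\eta},\varepsilon_\delta)$ for $0<\eta<\omega^\tau$. For these pairs,
\[\bar c=\delta+1,\qquad\bar d=\zeta+1,\qquad\bar e=\bar\beta=\zeta+\omega^\tau,\qquad\bar\alpha=\delta+\omega^\tau.\]
For $0<\xi<\omega^\tau$, let $G_\xi$ be the amalgam of the pairs $G_{\xi'}$ with $\xi'<\xi$. Note that $1+\xi+1<\omega^\tau$. Using this and \ref{amalgam}, induction on $\xi$ shows that $G_\xi$ has
\[c=\delta+1+\xi+1,\quad d=\zeta+1+\xi+1,\quad e=\beta(G_\xi)=\zeta+\omega^\tau+\xi+1,\quad\alpha(G_\xi)=\delta+\omega^\tau.\]
So $G_\rho$ is as required.
\end{proof}

\begin{theorem}\label{geography}
Let $\alpha,\beta$ be ordinals. The following are equivalent.
\begin{enumerate}
\item There is a Pr\"ufer domain $R$ with $\br\pp^1_R=\alpha$ and $\mdim\pp^1_R=\beta$.
\item There is a B\'ezout domain with these properties.
\item $\alpha\leq\beta\leq\alpha\oplus\alpha$ and, if $\alpha$ is a successor, $\beta\neq\alpha$.
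\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by \ref{rankcor}. Assume (3).

We first construct a ranked group $\Gamma_1$ with $\alpha(\Gamma_1)=\alpha$ and $\beta(\Gamma_1)\leq\beta$; such groups also appear in \cite[\S8]{Gre}. Let $L_0:=(\Z,1)$, and for $\xi>0$ let $L_\xi$ be the amalgam of the $L_{\xi'}$ with $\xi'<\xi$. By \ref{amalgam} and induction, $L_\xi$ has $c=d=\alpha(L_\xi)=\xi+1$ and $e=\beta(L_\xi)=\xi+2$. Let $\Gamma_1$ be the direct sum of the groups $L_\xi$ with $\xi<\alpha$. Then $\alpha(\Gamma_1)=\alpha$. Also $\beta(\Gamma_1)$ is $\alpha+1$ if $\alpha$ is a successor, and $\alpha$ otherwise. So $\beta(\Gamma_1)\leq\beta$.

Condition (3) implies $\beta\neq1$. By \ref{small}, there is a ranked group $\Gamma_2$ with $\alpha(\Gamma_2)\leq\alpha$ and $\beta(\Gamma_2)=\beta$. By \ref{factor} and \ref{rankcor}, a B\'ezout domain with value group $\Gamma_1\times\Gamma_2$ satisfies (2).
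\end{proof}

\begin{cor}
An ordinal is the CB rank of the Ziegler spectrum of a Pr\"ufer domain, equivalently of a B\'ezout domain, if and only if it is different from $1$. In particular, $\lambda+1$ occurs for every non-zero limit ordinal $\lambda$.
\end{cor}

The group described in the introduction is $G_0$ in Case 2 of \ref{small}, with $\delta=0$ and $\tau=1$. It gives breadth $\omega$ and CB rank $\omega+1$.

\begin{thebibliography}{Pun03}

\bibitem[Bum65]{Bum} R.~T. Bumby, \emph{Modules which are isomorphic to submodules of each other}, Arch. Math. \textbf{16} (1965), 184--185.

\bibitem[EH95]{EH} P.~C. Eklof and I.~Herzog, \emph{Model theory of modules over a serial ring}, Ann. Pure Appl. Logic \textbf{72} (1995), 145--176.

\bibitem[Fac85]{Fac85} A.~Facchini, \emph{Decompositions of algebraically compact modules}, Pacific J. Math. \textbf{116} (1985), 25--37.

\bibitem[Fac87]{Fac87} A.~Facchini, \emph{Relative injectivity and pure-injective modules over Pr\"ufer rings}, J. Algebra \textbf{110} (1987), 380--406.

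\bibitem[FS01]{FS} L.~Fuchs and L.~Salce, \emph{Modules over non-Noetherian domains}, Math. Surveys Monogr. 84, Amer. Math. Soc., 2001.

\bibitem[GB76]{GB} K.~R. Goodearl and A.~K. Boyle, \emph{Dimension theory for nonsingular injective modules}, Mem. Amer. Math. Soc., no.~177, 1976.

\bibitem[GW05]{GW} K.~R. Goodearl and F.~Wehrung, \emph{The complete dimension theory of partially ordered systems with equivalence and orthogonality}, Mem. Amer. Math. Soc., no.~831, 2005.

\bibitem[Gre22]{Gre} L.~Gregory, \emph{Dimensions on lattice ordered abelian groups and model theory of modules over Pr\"ufer domains}, arXiv:2202.08339, 2022.

\bibitem[Hal51]{Hal} P.~R. Halmos, \emph{Introduction to Hilbert space and the theory of spectral multiplicity}, Chelsea, 1951.

\bibitem[Kap54]{Kap} I.~Kaplansky, \emph{Infinite abelian groups}, University of Michigan Press, 1954.

\bibitem[Oza85]{Oza} M.~Ozawa, \emph{Nonuniqueness of the cardinality attached to homogeneous $AW^*$-algebras}, Proc. Amer. Math. Soc. \textbf{93} (1985), 681--684.

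\bibitem[Pre09]{PSL} M.~Prest, \emph{Purity, spectra and localisation}, Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\bibitem[Pun92]{Pun92} G.~Puninski, \emph{Superdecomposable pure-injective modules over commutative valuation rings}, Algebra and Logic \textbf{31} (1992), 377--386.

\bibitem[Pun99]{Pun99} G.~Puninski, \emph{Cantor-Bendixson rank of the Ziegler spectrum over a commutative valuation domain}, J. Symbolic Logic \textbf{64} (1999), 1512--1518.

\bibitem[Pun01]{Pun01} G.~Puninski, \emph{Serial rings}, Kluwer, 2001.

\bibitem[Pun03]{Pun03} G.~Puninski, \emph{The Krull-Gabriel dimension of a serial ring}, Comm. Algebra \textbf{31} (2003), 5977--5993.

\bibitem[PT15]{PT} G.~Puninski and C.~Toffalori, \emph{Some model theory of modules over B\'ezout domains. The width}, J. Pure Appl. Algebra \textbf{219} (2015), 807--829.

\bibitem[War70]{War} R.~B. Warfield, Jr., \emph{Decomposability of finitely presented modules}, Proc. Amer. Math. Soc. \textbf{25} (1970), 167--172.

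\bibitem[Zie84]{Zie} M.~Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic \textbf{26} (1984), 149--213.

\end{thebibliography}

\end{document}
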